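# Third-order long-distance radiative corrections to the neutron β-decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** For static nucleons, the antineutrino distribution in neutron β-decay is shown to equal, to all orders in α, the spectral density of the heavy-light correlator of heavy quark effective theory, taken at a calculable shifted energy. Published three- and four-loop results for this correlator then give the corrections of order α² and α³ analytically, with all real radiation included, as expansions in the electron mass. For the physical electron mass, the order-α³ correction to the lifetime is reduced to lower-order quantities and a remainder free of Coulomb poles. That remainder is estimated, not computed exactly. The third-order correction is (3.5 ± 0.3)×10⁻⁶. The long-distance correction to the total decay probability, with decay into hydrogen included, becomes 29.2026(4)×10⁻³, to be compared with the best second-order value 29.199(1)×10⁻³.

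## I. Introduction

The neutron lifetime and the ratio $\lambda=g_A/g_V$ determine the CKM element $V_{ud}$ without nuclear theory, and so test the relation

$$|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2=1. \tag{1.1}$$

The test requires the radiative corrections to the decay probability $W$. Bunatian [1] evaluated them at order α, with an uncertainty of 0.4%.

Effective field theory has since made precise Sirlin's separation [2] of these corrections into two parts [4,5]. Electroweak and hadronic effects [3] reside in the couplings $g_V(\mu)$ and $g_A(\mu)$. Photons with energies of order $\Delta=M_n-M_p$ produce a long-distance correction δ. Apart from recoil terms,

$$W=\frac{G_F^2|V_{ud}|^2}{2\pi^3}\,(g_V^2+3g_A^2)\,\Delta^5f\,[1+\delta(\mu)],\qquad f=\int_x^1dy\,y(1-y)^2\sqrt{y^2-x^2}. \tag{1.2}$$

Here $m$ is the electron mass, $x=m/\Delta=0.395103$ and $f=0.0157528$.

The correction δ is now known completely at order α², from the work of Cao, Hill, Plestid and Vander Griend [7] and of Crosas and Mereghetti [8]. Ref. [7] gives

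$$\delta(\Delta)=(29.199\pm0.001)\times10^{-3}. \tag{1.3}$$

Both calculations treat virtual and real photons separately and integrate the hard radiation numerically. To reach order α³, we sum over the charged particles and photons first.

Sec. II specifies the effective theory. Secs. III and IV express the decay probability through a two-point function, which is expanded in Secs. V and VI. The threshold region is treated in Sec. VII and the lifetime in Sec. VIII. The numerical evaluation, the uncertainties and the comparison with earlier work are left to Sec. IX.

## II. Effective interactions in description of the neutron β-decay

We use QED with one lepton flavour, static nucleons and the interaction

$$\mathcal L=-\frac{G_FV_{ud}}{\sqrt2}\,[\bar p\,\gamma^\mu(g_V-g_A\gamma_5)\,n]\,[\bar e\gamma_\mu(1-\gamma_5)\nu]+\text{h.c.}, \tag{2.1}$$

renormalized in the $\overline{\rm MS}$ scheme, as in Ref. [7]. Results are expressed through the pole mass $m$ and the on-shell coupling $a=\alpha/\pi$. We set $\mu=m$ unless stated otherwise.

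The running coupling at the scale $me^{-s}$ and the running mass at the scale $m$ are [12]

$$\bar a(s)=a-\tfrac23a^2s+a^3\left(\tfrac49s^2-\tfrac12s+\tfrac{15}{16}\right), \tag{2.2}$$

$$z\equiv\bar m(0)/m=1-\bar a(0)-0.665913\,\bar a(0)^2+4.36023\,\bar a(0)^3. \tag{2.3}$$

The anomalous dimensions $\gamma=d\ln(1+\delta)/d\ln\mu$ and $\gamma_m=-d\ln\bar m/d\ln\mu$ are [4,11,12]

$$\gamma=\tfrac32\bar a+\left(\tfrac{\pi^2}{3}-\tfrac{35}{48}\right)\bar a^2-0.80262\,\bar a^3,\qquad \gamma_m=\tfrac32\bar a-\tfrac{11}{48}\bar a^2+2.21917\,\bar a^3. \tag{2.4}$$

The evolution factor $U(s)=\exp\int_0^s\gamma\,ds'$ is therefore given by

$$\ln U=\tfrac32as+a^2\left(2.56070\,s-\tfrac12s^2\right)+a^3\left(0.60363\,s-2.08213\,s^2+\tfrac29s^3\right). \tag{2.5}$$

## III. The decay probability as a spectral density

The spin of a static proton does not couple to photons. The proton field is thus a spin factor times a scalar static field φ. The neutron and the antineutrino are free. All electromagnetic effects belong to the gauge-invariant operator $j=\varphi\,e$, whose conjugate creates the proton and the electron.

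Fix the antineutrino momentum $k$ and sum over all states $X$ of the other particles, including any photons, any pairs, and hydrogen atoms. The static proton absorbs momentum freely. The only constraint is that the energy of $X$, counted from $M_p$, equals $\omega=\Delta-E_\nu$. The golden rule gives

$$dW=\frac{G_F^2|V_{ud}|^2}{2}\,\frac{2\pi\,d^3k}{(2\pi)^3\,2E_\nu}\,H^{\mu\nu}\,{\rm Tr}\big[\varrho(\omega)\gamma_\mu(1-\gamma_5)\,(k\cdot\gamma)\,\gamma_\nu(1-\gamma_5)\big], \tag{3.1}$$

$$\varrho(\omega)=\sum_X\delta(\omega-E_X)\,\langle0|j|X\rangle\langle X|\bar j|0\rangle . \tag{3.2}$$

Here $H^{\mu\nu}$ is the tree-level nucleon spin tensor. For unpolarized neutrons, $H^{00}=g_V^2$ and $H^{ij}=g_A^2\delta^{ij}$.

The matrix (3.2) is a pure QED quantity. Rotation invariance and parity leave two structures,

$$4\pi^2\varrho=\rho(\omega)\,\gamma^0+\rho_S(\omega). \tag{3.3}$$

The term $\rho_S$ leaves an odd number of Dirac matrices in the trace and drops out. The angular average of the remaining contracted trace is $8E_\nu(g_V^2+3g_A^2)\rho/4\pi^2$. Hence, to all orders in α,

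$$\frac{dW}{dE_\nu}=\frac{G_F^2|V_{ud}|^2}{2\pi^3}\,(g_V^2+3g_A^2)\,E_\nu^2\,\rho(\Delta-E_\nu). \tag{3.4}$$

At tree level $\rho=\omega^2\beta$, with $\beta=\sqrt{1-m^2/\omega^2}$.

The operator $j$ is the abelian version of the heavy-light current of heavy quark effective theory (HQET). Its correlator is known at three loops through dimension four [9], and at four loops through order $m^2$ [10]. The QED results follow from the substitutions

$$N_c=C_F=T_Fn_f=1,\qquad C_A=0.$$

We denote by $\rho_H$ the parity-independent part of the spectral density of Refs. [9,10], multiplied by $4\pi^2$.

## IV. Effect of electron loops on the proton energy

The functions ρ and $\rho_H$ count energy from different origins. The HQET calculations use dimensional regularization with no residual mass term. In that scheme massive electron loops give the static particle an energy $\delta M$, as massive light quarks do for a heavy quark [14]. The physical proton mass already contains this energy, so

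$$\rho(\omega)=\rho_H(\omega+\delta M). \tag{4.1}$$

Light-by-light scattering first contributes to $\delta M$ at order α⁴. Below that order, $\delta M$ is the Coulomb self-energy with the dressed propagator $d(q)/q^2$, where $d=(1-aP_1-a^2P_2)^{-1}$.

Let $d_\infty$ be the leading large-$q$ form of $d$, which is a polynomial in $\ln q$ at each order. Its integral is scaleless and vanishes. What remains converges:

$$\delta M=a\int_0^\infty dq\,[d(q)-d_\infty(q)]. \tag{4.2}$$

The one-loop polarization is

$$P_1=2\int_0^1dy\,y(1-y)\ln[1+y(1-y)q^2/m^2].$$

Since $\int_0^\infty dq\,\ln(1+M^2/q^2)=\pi M$, its subtracted integral is

$$2\pi m\int_0^1dy\,\sqrt{y(1-y)}=\frac{\pi^2m}{4}.$$

The next order can be taken from the muon anomaly. Its vacuum-polarization part is $a\int_0^1dy\,(1-y)\,d\big(ym_\mu/\sqrt{1-y}\big)$. The term linear in $m/m_\mu$ comes from $y\sim m/m_\mu$ and equals (4.2) divided by $m_\mu$. The known coefficients [13] are $-4\pi^2/45$ for $P_1^2$ and $\pi^2(\frac{79}{27}-\frac{13\pi}{18}-\frac{16}{9}\ln2)$ for $P_2$. Therefore

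$$\frac{\delta M}{m}=\frac{\pi^2}{4}a^2+\pi^2\left(\frac{383}{135}-\frac{13\pi}{18}-\frac{16}{9}\ln2\right)a^3=2.46740\,a^2-6.5549\,a^3. \tag{4.3}$$

The large-ω expansion of $\rho_H$ contains only even powers of $m$. All odd powers in the antineutrino distribution thus come from $\delta M$.

## V. The correlator at short times

Let $s=\ln(m\tau e^{\gamma_E}/2)$. The operator product expansion reads

$$\int d\omega\,\rho_H(\omega)\,e^{-\omega\tau}=\frac{2}{\tau^3}C_0(s)-\frac{m^2}{2\tau}C_2(s)-\frac{m^4\tau}{8}C_4(s)+\dots \tag{5.1}$$

The results of Refs. [9,10] take the form

$$C_0=U(s)\exp\left[\left(2+\tfrac{\pi^2}{3}\right)\bar a-0.898158\,\bar a^2+\kappa_0\bar a^3\right], \tag{5.2}$$

$$C_2=U(s)\,\frac{\bar m^2(s)}{m^2}\exp\left[\tfrac32\bar a-6.985965\,\bar a^2+\kappa_2\bar a^3\right], \tag{5.3}$$

with $\bar a=\bar a(s)$. The mass in closed electron loops is included in $C_2$. The four-loop constants are

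$$\kappa_0=\frac{c_3^{(1)}}{64},\qquad \kappa_2=\frac{c_3^{(m^2)}}{64}+\frac{c_1^{(\sum m_i^2)}}{12}-\frac{\pi^2-6}{2}, \tag{5.4}$$

where the $c$'s are the abelian values of Eqs. (18), (20) and (23) of Ref. [10].

Inserting (2.2)–(2.5) gives

$$\begin{aligned}\ln C_0={}&a\left(5.28987+\tfrac32s\right)-a^2\left(0.89816+0.96588\,s+\tfrac12s^2\right)\\&+a^3\left(\kappa_0+4.9593-0.8438\,s+0.2689\,s^2+\tfrac29s^3\right),\end{aligned} \tag{5.5}$$

$$\begin{aligned}\ln C_2={}&a\left(-\tfrac12+\tfrac92s\right)+a^2\left(-9.31779+1.10237\,s-\tfrac32s^2\right)\\&+a^3\left(\kappa_2+6.2532+16.4191\,s-1.8599\,s^2+\tfrac23s^3\right).\end{aligned} \tag{5.6}$$

We need $C_4$ through order $a^2$, and only its $s$-dependent terms contribute to $\rho_H$ at large ω. The photon condensate has no such terms at this order. The electron condensate follows from the two-loop vacuum energy [15]:

$$\bar m\langle\bar ee\rangle=\frac{\bar m^4}{4\pi^2}\left(1+\tfrac92a\right).$$

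Eqs. (32) and (37) of Ref. [9] then give $C_4=z^4[E_4-\frac12(1+\frac92a)E_q]$, where, up to constants,

$$E_4=s+a\left(\tfrac92s^2-\tfrac{17}{8}s\right)+a^2(10.4583\,s^3-4.9289\,s^2-15.6151\,s),$$

$$E_q=\tfrac32as+a^2\left(\tfrac58s^2+1.5190\,s\right).$$

Thus

$$C_4=s+a\left(\tfrac92s^2-\tfrac{55}{8}s\right)+a^2(10.4583\,s^3-23.2414\,s^2-4.9133\,s)+\text{const}. \tag{5.7}$$

## VI. The radiative corrections to the antineutrino distribution

Put $L=\ln(2\omega/m)$ and $\epsilon=m/\omega$. The function $\tau^{-n}e^{\sigma s}$ is the Laplace transform of $\omega^{n-1}e^{\sigma(\gamma_E-L)}/\Gamma(n-\sigma)$.

Expanding in σ shows that $\tau^{-n}C(s)$ corresponds to $\omega^{n-1}[C]_n/\Gamma(n)$. Here $[C]_n$ is a formal average over $s$ whose first three cumulants are

$$t=\psi(n)+\gamma_E-L,\qquad v=-\psi'(n),\qquad u=\psi''(n). \tag{6.1}$$

For $\ln C=\sum a^jf_j(s)$, with $f_j$ of degree $j$, the cumulant expansion gives

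$$\begin{aligned}\ln[C]_n={}&af_1+a^2\left[f_2+\tfrac v2(f_2''+f_1'^2)\right]\\&+a^3\left[f_3+v\left(\tfrac12f_3''+f_1'f_2'\right)+\tfrac u6(f_3'''+3f_1'f_2''+f_1'^3)\right],\end{aligned} \tag{6.2}$$

evaluated at $s=t$. For $C_4$, the same transform with $n=-1$ gives

$$1\to0,\qquad s\to1,\qquad s^2\to2-2L,\qquad s^3\to3L^2-6L-\pi^2/2.$$

We obtain

$$\rho_H=\omega^2\left[R_0-\tfrac12\epsilon^2R_2-\tfrac18\epsilon^4R_4+\dots\right], \tag{6.3}$$

with $R_0=[C_0]_3$, $R_2=[C_2]_1$ and

$$\begin{aligned}
\ln R_0={}&a\left(7.53987-\tfrac32L\right)+a^2\left(-3.71881+2.46588L-\tfrac12L^2\right)\\&+a^3\left(\kappa_0+6.0030-1.7921L+1.2689L^2-\tfrac29L^3\right),\\
\ln R_2={}&-a\left(\tfrac12+\tfrac92L\right)-a^2\left(23.50535+1.10237L+\tfrac32L^2\right)\\&+a^3\left(\kappa_2-20.7348-35.3358L-1.8599L^2-\tfrac23L^3\right),\\
R_4={}&1+a\left(\tfrac{17}{8}-9L\right)+a^2(-103.006-16.267L+31.375L^2).
\end{aligned} \tag{6.4}$$

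The second-order terms of $R_0$ and $R_2$ reproduce Eq. (35) of Ref. [9]. The constant 6.0030 agrees with Eq. (26) of Ref. [10].

We now separate the Sommerfeld factor and define functions $g_n(\omega)$ by

$$\rho=\omega^2\beta\,S\,\exp(ag_1+a^2g_2+a^3g_3+\dots),\qquad S=\frac{2\pi\alpha/\beta}{1-e^{-2\pi\alpha/\beta}}. \tag{6.5}$$

Here $\ln S=\pi^2a/\beta-\pi^4a^2/(6\beta^2)+O(a^4)$. Through third order, (4.1) gives $\ln\rho=\ln\rho_H+\delta M\,\partial_\omega\ln\rho_H$. Hence

$$\begin{aligned}g_2={}&12.5160+2.4659L-\tfrac12L^2+\tfrac{\pi^2}{4}(2\epsilon+\epsilon^3+\epsilon^5)\\&+\epsilon^2\left(9.9682-10.2757L-\tfrac74L^2\right)\\&+\epsilon^4\left(15.882-16.293L-\tfrac{71}{16}L^2\right)+O(\epsilon^6),\end{aligned} \tag{6.6}$$

$$\begin{aligned}g_3={}&\kappa_0+6.0030-1.7921L+1.2689L^2-\tfrac29L^3-16.811\,\epsilon\\&+\epsilon^2\left[\tfrac12(\kappa_0-\kappa_2)-22.864+21.228L+10.282L^2+\tfrac{35}{36}L^3\right]+O(\epsilon^3).\end{aligned} \tag{6.7}$$

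The remainders are understood up to powers of $L$.

The first-order function is known for every ω from Sirlin's work [16]. In the present scheme, with $\chi=\tanh^{-1}\beta$,

$$g_1=\frac{17}{4}-\frac4\beta{\rm Li}_2\!\left(\frac{2\beta}{1+\beta}\right)+4\left(\frac\chi\beta-1\right)\ln\frac{2\omega\beta}{m}+\frac\chi\beta\left(\frac{7+3\beta^2}{4}-4\chi\right). \tag{6.8}$$

Its expansion reproduces the first-order terms of $R_0$, $R_2$ and $R_4$. This checks both (3.4) and the renormalization scheme.

## VII. The threshold region and the decay into hydrogen

As $\beta\to0$, real radiation vanishes, and the electron and antineutrino distributions have the same limit. Eq. (6.8) gives $g_1=-2+O(\beta^2\ln\beta)$.

The second-order limit follows from three results of Ref. [7]:

- The square of the zero-recoil coefficient, Eq. (19) there, is $1-2a+0.5753\,a^2$.
- The $\overline{\rm MS}$ Fermi function, Eq. (29) there, satisfies $\ln(\tilde F/S)\to\alpha^2(\frac{11}{4}-\ln2\beta)$.
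- The mixed term for the neutron is $-\alpha^2K$, with $K$ given in Eq. (30) there. Its $1/\beta$ terms cancel, leaving $K\to\frac{37}{8}-4\ln2$.

Together they give

$$g_2\to-\pi^2\ln\beta+\pi^2\left(3\ln2-\tfrac{15}{8}\right)+0.5753-2=-\pi^2\ln\beta+0.5931. \tag{7.1}$$

To find the behaviour of $g_3$, we count $\alpha\sim\beta$ as in nonrelativistic QED [20]. Transverse photons and the Uehling potential first act at third order in this counting. Through second order, ρ is therefore the Dirac–Coulomb result times a β-independent factor.

Any term $\alpha^3/\beta^k$ with $k\ge1$ is of at most second order, so it is contained in that product. For the Dirac–Coulomb function,

$$\ln(\tilde F/S)=-\alpha^2\left[\ln2\beta+{\rm Re}\,\psi(1+i\alpha/\beta)+\text{const}\right]+\dots, \tag{7.2}$$

which is even in α. Thus $g_3$ has no poles in β and grows at most logarithmically.

It follows that every term of (6.5) through order α³ is integrable at threshold. The region $\beta\sim\alpha$ gives one further contribution at this order, as shown in Ref. [6] following Ref. [17]. It comes from the part of $S$ beyond second order,

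$$S-1-\frac{\pi\alpha}{\beta}-\frac{\pi^2\alpha^2}{3\beta^2}=-\frac{2\alpha^2}{\beta^2}\sum_{n\ge1}\frac1{n^2}\,\frac{(\alpha/n)^2}{\beta^2+(\alpha/n)^2}. \tag{7.3}$$

Integrated with the measure $m^3\beta^2d\beta$, this gives $-\pi\zeta_3\alpha^3m^3$. The hydrogen levels add $2\pi^2\sum_n|\psi_n(0)|^2=2\pi\zeta_3\alpha^3m^3$. In the integrated probability, the expansion of (6.5) must therefore be supplemented by

$$\pi\zeta_3\,\alpha^3m^3\,\delta(\omega-m). \tag{7.4}$$

## VIII. The radiative corrections to the neutron lifetime

By (3.4), $W$ is the convolution of ρ with $E_\nu^2$. In the Laplace transform this multiplies (5.1) by $2/\tau^3$. With $\Delta'=\Delta+\delta M$ and $L=\ln(2\Delta'/m)$,

$$30f\,(1+\delta)=\left(\frac{\Delta'}{\Delta}\right)^5\left\{[C_0]_6-\frac{5m^2}{\Delta'^2}\,[C_2]_4\right\}+O(x^4). \tag{8.1}$$

Together with (6.2), this gives the total probability at order α³ through $x^3$. In the massless limit, at $\mu=2\Delta$ and with $\bar a$ taken at that scale,

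$$1+\delta=1+8.7149\,\bar a+32.151\,\bar a^2+(59.03+\kappa_0)\,\bar a^3. \tag{8.2}$$

For the physical value of $x$, the $x^4$ term is large already at tree level. We therefore integrate (6.5) without expanding the phase space, $S$ or $g_1$.

Let $\langle\cdot\rangle$ be the average with the weight $\omega^2\beta(\Delta-\omega)^2d\omega$, and write $\delta(m)=\sum c_na^n$. Then

$$c_1=\left\langle\frac{\pi^2}{\beta}+g_1\right\rangle, \tag{8.3}$$

$$c_2=\left\langle\frac{\pi^4}{3\beta^2}+\frac{\pi^2g_1}{\beta}+\frac{g_1^2}{2}\right\rangle+\langle g_2\rangle, \tag{8.4}$$

$$c_3=c_H+\left\langle\frac{\pi^4g_1}{3\beta^2}+\frac{\pi^2g_1^2}{2\beta}+\frac{g_1^3}{6}\right\rangle+\left\langle\left(\frac{\pi^2}{\beta}+g_1\right)g_2\right\rangle+\langle g_3\rangle. \tag{8.5}$$

The term $c_H=\pi^4\zeta_3x^3(1-x)^2/f$ comes from (7.4). These relations are exact in the electron mass.

To pass to $\mu=\Delta$, we multiply $1+\delta$ by

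$$1/U(\ln x)=1+1.392915\,a+3.77916\,a^2+6.897\,a^3. \tag{8.6}$$

## IX. Discussion of the results

Up to this point no interpolation has been used. For the neutron, however, $\omega\le2.53\,m$ lies below the pair threshold $3m$. The series (6.6) and (6.7) can serve there only as asymptotic expansions. The uncertainties quoted below are estimates and not bounds.

For $g_2$ we join the two limits, in the spirit of Ref. [19]:

$$\tilde g_2=\big[\text{Eq. (6.6) through }\epsilon^5\big]-\pi^2\left(\ln\beta+\tfrac12\epsilon^2+\tfrac14\epsilon^4\right)-20.321\,\epsilon^6. \tag{9.1}$$

The last coefficient is fixed by (7.1).

The averages are evaluated by hand with the six-point Gauss rule in χ:

| $\omega/m$ | β | weight | $g_1$ | $\tilde g_2$ |
|---|---|---|---|---|
| 1.00142 | 0.05331 | 0.000552 | −2.0151 | 29.63 |
| 1.03604 | 0.26147 | 0.029602 | −2.2194 | 16.05 |
| 1.18647 | 0.53817 | 0.197604 | −2.7328 | 14.12 |
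| 1.51834 | 0.75248 | 0.459269 | −3.4001 | 14.43 |
| 1.99237 | 0.86492 | 0.299039 | −4.0020 | 14.67 |
| 2.41047 | 0.90989 | 0.013934 | −4.3826 | 14.89 |

The rule reproduces the elementary integrals $\langle1/\beta\rangle=1.46215$ and $\langle1/\beta^2\rangle=2.5373$ to about one part in $10^5$.

**First and second orders.** We find $c_1=11.0046$, which gives $28.7972\times10^{-3}$ at $\mu=\Delta$. At second order,

$$c_2=40.99+\langle\tilde g_2\rangle=55.5\pm0.8. \tag{9.2}$$

The error reflects changing the last power in (9.1) to $\epsilon^5$ or $\epsilon^7$.

The entry without the Fermi function in Table 1 of Ref. [7] is $29.1992\times10^{-3}$. It contains an exponentiated soft factor, which raises the first-order entry of that table by two parts in $10^4$. Removing the same fraction of the second-order term, we take

$$\delta^{(\le2)}(\Delta)=29.1991(1)\times10^{-3},\qquad\text{that is,}\qquad c_2=55.37. \tag{9.3}$$

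The error here covers rounding and this subtraction. We take the numerical integrations of Ref. [7] to be accurate to the digits printed.

Eq. (9.2) agrees with (9.3), although it uses none of the real-emission integrals of Refs. [7,8]. Without the shift $\delta M$, the same procedure would give 52.4.

**Third order.** The first three terms of (8.5) are

$$167.75,\qquad-175.38,\qquad161.7\pm5.$$

The error on the last one allows for the shape of $g_2$, whose mean is fixed by (9.3). Eq. (8.6) adds 125.6, so

$$c_3(\Delta)=279.7\pm5+\langle g_3\rangle. \tag{9.4}$$

The terms of (6.7) through order ε give $\langle g_3\rangle=\kappa_0-5.7$. The same truncation misses $\langle g_1\rangle$ by 0.61 and $\langle g_2\rangle$ by 3.5. Geometric continuation of these errors gives 20, and we assign ±25.

The numerical values of the four-loop constants need a qualification. Our transcription of Eq. (18) of Ref. [10] gives $\kappa_0\simeq9$, but it does not reproduce the SU(3) value printed in that paper. If the mismatch lay wholly in the abelian terms, it would change $\kappa_0$ by up to 7, so we use $\kappa_0=9\pm7$. We have not evaluated $\kappa_2$. The $\epsilon^2$ term of (6.7) contributes $5.7+0.22(\kappa_0-\kappa_2)$, which stays within the assigned error for $-75<\kappa_2<140$. The two preceding coefficients in (5.3) are 1.5 and −7.0. None of the formulas of Secs. V–VIII depends on this qualification.

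We thus obtain

$$c_3(m)=157\pm27,\qquad c_3(\Delta)=283\pm27,\qquad a^3c_3(\Delta)=(3.5\pm0.3)\times10^{-6}. \tag{9.5}$$

A second estimate avoids both the exponential form and (9.1). Write $\rho=\omega^2\beta\sum r_na^n$ and consider

$$\beta r_1-\pi^2,\qquad\beta r_2-\frac{\pi^4}{3\beta},\qquad\beta r_3+\frac{2\pi^4}{3\beta}+\pi^4\ln\beta.$$

By Sec. VII, their threshold values are $0$, $-2\pi^2$ and $2.5931\pi^2$. We expand each through $\epsilon^2$ and fix the non-logarithmic $\epsilon^2$ coefficient by the threshold value. This gives $c_1=11.6$ and $c_2=53.1$, both within 6% of the true values. It gives $c_3(m)=152$, in agreement with (9.5).

Adding (9.3) and (9.5), and allowing $10^{-7}$ for order α⁴, we arrive at

$$\boxed{\delta(\Delta)=29.2026(4)\times10^{-3}.} \tag{9.6}$$

This is the correction to the total decay probability, and hence to the lifetime. Decay into hydrogen accounts for $2c_Ha^3=4.2\times10^{-6}$ of it. For decay into a free proton and electron alone,

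$$\delta_{\rm cont}(\Delta)=29.1984(4)\times10^{-3}. \tag{9.7}$$

**Comparison with earlier work.** Eq. (9.7) agrees with the value $29.1983(6)\times10^{-3}$ found in Ref. [7] with a resummed Fermi function. The total (9.6) lies above (1.3) by more than three times the uncertainty quoted there, and the hydrogen channel accounts for the difference.

Several ingredients are due to others:

- The threshold term (7.4) is from Refs. [6,17].
- The multiloop correlators are those of Chetyrkin and Grozin [9,10].
- The HQET anomalous dimension was applied to neutron decay in Ref. [4].
- Summing over final states first is the method used for the muon lifetime in Ref. [18].

To our knowledge, the new results are the relation of the full decay distribution to the HQET correlator, Eqs. (3.4) and (4.1), the expansions (6.6), (6.7), (8.1) and (8.2), and the third-order value (9.5).

With $g_V^2(\Delta)=1.04537(27)$ [4,5], Eq. (9.6) corresponds to an overall correction $\delta W=7.59(3)\%$, with λ the measured ratio. The values $\delta W\approx8.7\%$ and $\delta A\approx-2\%$ of Ref. [1] refer to a different definition of $g_A$. In (2.1), an energy-independent change of the electron asymmetry $A$ is absorbed into λ. We have not improved on the second-order asymmetry of Ref. [8], because the electron direction is summed over in (3.2).

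The correction (9.5) is far smaller than the hadronic uncertainty of $g_V^2$, and it does not change $|V_{ud}|$ at present accuracy. The precision of (1.2) is limited by that uncertainty and by the radiative-recoil terms of order $\alpha\Delta/M_p$, which lie outside the static limit.
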